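# GLOBAL ASPECTS OF WEYL TWISTED ABELIAN PROJECTIONS FOR ARBITRARY COMPACT GAUGE GROUP

Claude

*Autonomous unpublished manuscript*

**Abstract**

Zucchini proved that the local data of an Abelian projection of an SU(2) gauge theory can always be glued. We allow any compact connected gauge group, and gluing up to Weyl transformations. An obstruction then appears. We compute it in dimensions three and four through a Wu formula for the extension class of the normalizer of the maximal torus. We list the simple groups for which it vanishes on all orientable 3-manifolds, on all spin 4-manifolds and on all orientable 4-manifolds. The three lists differ. The last contains $E_8$ and $\mathrm{Spin}(32)/\mathbb Z_2$, although their normalizers do not split.

## Table of Contents

1. Introduction and conclusions
2. The normalizer of the maximal torus and the Tits class
3. Cho structures
4. The Deligne class and almost fineness
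5. A Wu formula for the Tits class
6. The vanishing theorems
7. Obstructed twists and the classification theorem
8. Monopole and instanton charge

A. Pontryagin squares and bordism

## 1. Introduction and conclusions

In 't Hooft's picture of confinement [1], a gauge condition selects a Cartan subalgebra at each point of space-time. Discarding the other components of the gauge field leaves an Abelian theory whose defects are monopoles. Cho gave the covariant form of the projected field [2]. General gauge groups are treated in [3].

Zucchini [4] asked whether projections carried out on the patches of a manifold fit together. For SU(2), he collected the local data into a *Cho structure* $\mathscr C$ and attached to it a Deligne cohomology class $D_{\mathscr C}$. His main theorem is that $D_{\mathscr C}$ is always zero. Consequently every Cho structure is *almost fine*: it is equivalent to one whose data glue to a global reducible gauge field.

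### Formulation of the problem

That theorem has two restrictions. The group has rank one, and the Higgs directions must match exactly on overlaps. The second restriction is not dictated by the physics. The maximal Abelian gauge functional depends only on the Cartan subalgebra, which for SU(2) means on $\pm n$. Local solutions therefore need match only up to the Weyl group $W$. The mismatch is a principal $W$-bundle, which we call the *twist*.

We ask for which groups and manifolds the gluing theorem holds for every twist. This amounts to asking when all $W$-bundles lift to the normalizer $N$ of the maximal torus.

Several related results are known.

- Blau and Thompson [5] identified $W$-bundles and torus bundles as the obstructions to diagonalizing a given field.
- A gerbe built from the extension class of $N$ occurs in the work of Donagi and Gaitsgory on Higgs bundles [6].
- The simple groups for which $N\to W$ splits were classified in [8, 9]. For these all twists lift.
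- Galt and Staroletov [10] showed, with computer assistance, that in the finite groups of types $E_6$, adjoint $E_7$ and $E_8$ every Weyl element has a lift of the same order. The compact analogue is our question for lens spaces.

To our knowledge, the question for general 3- and 4-manifolds has not been answered when $N$ does not split.

### Plan of the paper

Sects. 2–4 extend the framework of [4] by standard gerbe methods. They show that $D_{\mathscr C}$ is the pull back of the extension class of $N$. With trivial twist, this gives the theorem of [4] for every compact connected group.

The new results are in sects. 5–7. We first prove a Wu formula, theor. 5.3. It identifies the obstruction with a fractional instanton number of the Langlands dual group. From it we derive the main result, **theor. 7.5**, which decides the gluing problem for every simple group on orientable 3-manifolds, spin 4-manifolds, orientable 4-manifolds, all 4-manifolds, and in every higher dimension. In particular, *for $E_6$, $E_7/\mathbb Z_2$, $E_8$ and $\mathrm{Spin}(32)/\mathbb Z_2$, every twisted Cho structure on every orientable 4-manifold is almost fine, although $D_{\mathscr C}$ need not vanish.* Sect. 8 gives the consequences for monopole charges.

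Our model for the four-dimensional vanishing theorem is the existence of spin$^c$ structures on orientable 4-manifolds [11], and we borrow the argument of Teichner and Vogt [12] for the non compact case. A link between lifts of Weyl elements and the quadratic form of the root lattice is familiar from lattice conformal field theory; see [13].

## 2. The normalizer of the maximal torus and the Tits class

Manifolds are smooth and second countable. $G$ is a compact connected Lie group with maximal torus $T$, normalizer $N$ and Weyl group $W=N/T$. We write $T=\mathfrak t/\Lambda$, absorbing factors $2\pi$, and set $X=\mathrm{Hom}(\Lambda,\mathbb Z)$ and $\mathbb T=\mathbb R/\mathbb Z$. Coefficient groups in cohomology are discrete. $\underline T$ is the sheaf of smooth $T$ valued functions.

### The Tits class

**Definition 2.1** Choose a set theoretic section $\sigma:W\to N$. The *Tits class* $\tau\in H^2(W;T)$ is the class of the cocycle $\sigma(u)\sigma(u')\sigma(uu')^{-1}$.

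$N$ splits exactly when $\tau=0$. For a suitable $\sigma$ the cocycle has values of order at most two [7], so

$$2\tau=0.\tag{2.1}$$

**Theorem 2.2** ([8]; [9], sect. 4) For simple $G$, $N$ splits if and only if $G$ is isomorphic to $\mathrm{SU}(km)/\mathbb Z_k$ with $m$ odd, to $\mathrm{SO}(n)$, to $\mathrm{PSO}(2r)$ or to $G_2$.

A *twist* on $M$ is a principal $W$-bundle $w$, given by a locally constant cocycle $\{w_{ij}\}$. It defines local systems $\Lambda_w,X_w,\mathfrak t_w,T_w$ and a pulled back class $\tau(w)\in H^2(M;T_w)$.

**Definition and Proposition 2.3** Let $\kappa(w)\in H^3(M;\Lambda_w)$ be the Bockstein image of $\tau(w)$ for $0\to\Lambda\to\mathfrak t\to T\to0$. The class $\tau(w)$ can be regarded as a homomorphism

$$\tau(w):H_2(M;X_w)\to\mathbb T .\tag{2.2}$$

One has $\kappa(w)=0$ if and only if this homomorphism lifts to $\mathbb R$. For closed $M$, this means that it kills the torsion subgroup.

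*Proof* The groups $\mathbb T$ and $\mathbb R$ are divisible. Hence $H^2(M;T_w)$ and $H^2(M;\mathfrak t_w)$ are the groups of homomorphisms from $H_2(M;X_w)$ to $\mathbb T$ and $\mathbb R$. Now use the Bockstein sequence, and finite generation when $M$ is closed. □

### The discriminant form

Let $G$ be simple and simply laced. Identify $\mathfrak t$ with its dual by the invariant product in which roots have square 2. The root lattice $Q$ is even and lies in both $\Lambda$ and $X$. The character group of the center of $G$ is $\Pi=X/Q$, on which $W$ acts trivially. It carries the forms

$$q(\bar\lambda)=\tfrac12\lambda\cdot\lambda,\qquad b(\bar\lambda,\bar\mu)=\lambda\cdot\mu\qquad\text{mod }\mathbb Z.\tag{2.3}$$

**Definition 2.4** Let $\Pi_2$ be the 2-primary part of $\Pi$. We consider three conditions:

- **(E)** $q=0$ on $\Pi_2$;
- **(I)** $b=0$ on $\Pi_2$;
- **(B)** $\mathrm{ord}(a)\,q(a)=0$ for all $a\in\Pi_2$.

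Since $2q(a)=b(a,a)$, one has (E) ⇒ (I) ⇒ (B).

**Proposition 2.5** Let $\ell$ be the odd part of $|\Pi|$. Under (E), $\ell q=0$. Under (I), $\ell q=\frac12y_0$ for a homomorphism $y_0:\Pi\to\mathbb Z_2$. Under (B), $\ell q(a)=B(a,a)$ for a bilinear map $B:\Pi\times\Pi\to\mathbb T$.

*Proof* $\Pi$ is the orthogonal sum of $\Pi_2$ and its odd part. For $a$ in the odd part, $2\ell q(a)=b(\ell a,a)=0$ and $\ell^2q(a)=q(\ell a)=0$, so $\ell q(a)=0$. It remains to consider $\Pi_2$.

Under (I), $q$ is additive there and $2q=0$. Under (B), choose generators $a_i$ of a cyclic decomposition. Set $B(a_i,a_i)=\ell q(a_i)$, and set $B(a_i,a_j)=\ell b(a_i,a_j)$ for $i<j$ and $0$ for $i>j$. □

### Examples

**Example 2.6** Let $v$ be the 2-adic valuation and let $\mathrm{Ss}(2r)$, $r$ even, be a half spin quotient of $\mathrm{Spin}(2r)$.

- For $\mathrm{SU}(km)/\mathbb Z_k$, $\Pi=\mathbb Z_m$. It is generated by the $k$-th fundamental weight, on which $q=k(m-1)/2m$. For $m$ even, (E) means $v(k)>v(m)$, (I) means $v(k)\ge v(m)$, and (B) means that $k$ is even.
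- For $\mathrm{Spin}(2r)$, the vector class has $q=1/2$. The spinor classes have $q=r/8$ and have order 2 or 4 according as $r$ is even or odd. Vector and spinor classes have $b=1/2$. So (I) fails, and (B) means $4\mid r$.
- For $\mathrm{Ss}(2r)$, $\Pi=\mathbb Z_2$ is generated by a spinor class. (E) means $8\mid r$, while (I) and (B) both mean $4\mid r$.
- For $E_6$, $E_6/\mathbb Z_3$, $E_7/\mathbb Z_2$ and $E_8$, $\Pi_2=0$, so (E) holds.
- For simply connected $E_7$, $\Pi=\mathbb Z_2$ and $q=3/4$, so (B) fails.

## 3. Cho structures

Let $P$ be a principal $G$-bundle on $M$. The group $W$ acts on $P/T$ from the right.

**Definition 3.1** A *Cho structure* $\mathscr C$ with twist $w$, on an open cover $\{O_i\}$, consists of:

1. sections $n_i$ of $P/T$ over $O_i$;
2. connections $A_i$ of $P$ over $O_i$ for which $n_i$ is parallel;
3. gauge transformations $R_{ij}$ of $P$ over $O_{ij}$ with $R_{ij}n_j=n_iw_{ij}$.

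The structures of [4] are of this kind, with $G=\mathrm{SO}(3)$ and $w_{ij}=1$.

After refining the cover, choose sections $S_i$ of $P$ with $n_i=S_iT$, and define

$$a_i=S_i^*A_i,\qquad R_{ij}S_j=S_ig_{ij}.\tag{3.1}$$

Then $a_i$ is a $\mathfrak t$ valued 1-form and $g_{ij}$ is an $N$ valued lift of $w_{ij}$. Conversely, any such data $(S_i,a_i,g_{ij})$ define a Cho structure.

Below, $\delta$ is the twisted Čech differential; for instance $(\delta a)_{ij}=w_{ij}a_j-a_i$. Covers are refined when necessary.

**Definition 3.2** Two Cho structures with twist $w$ are *equivalent* if

$$a_i'=a_i+s_i,\qquad g_{ij}'=r_{ij}^{-1}g_{ij}\tag{3.2}$$

for $\mathfrak t$ valued 1-forms $s_i$ and $T$ valued functions $r_{ij}$. They are *finely equivalent* if one can take $s=d\log t$ and $r=(\delta t)^{-1}$ for $T$ valued functions $t_i$.

These are the relations (3.6) and (5.3) of [4], written in the frames $S_i,S_i'$. A change of frame $S_i\to S_it_i$ is a fine equivalence.

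**Proposition 3.3** For each twist there is exactly one equivalence class of Cho structures. It has the representative $a_i=0$, $g_{ij}=\sigma(w_{ij})$.

*Proof* These data define a Cho structure. Any other is carried to them by $s_i=-a_i$ and $r_{ij}=g_{ij}\sigma(w_{ij})^{-1}$. □

## 4. The Deligne class and almost fineness

The twisted Deligne groups $H^3(M,D(3)_w)$ and $H^2(M,D(2)_w)$ are defined as in [14]. They are the second and first hypercohomology groups of $\underline T_w\to\Omega^1(\mathfrak t_w)\to\Omega^2(\mathfrak t_w)$ and $\underline T_w\to\Omega^1(\mathfrak t_w)$, respectively.

A class in the first group is a triple $(\eta,\psi,h)$ with $\delta\eta=d\psi$, $\delta\psi=d\log h$ and $\delta h=1$, taken modulo

$$(ds,\ \delta s+d\log r,\ \delta r).\tag{4.1}$$

Constant cocycles define a map $\iota:H^2(M;T_w)\to H^3(M,D(3)_w)$, $\chi\mapsto(0,0,\chi)$. It is injective. Indeed, if $(0,0,\chi)$ has the form (4.1), then locally $s=d\log t$, and $r\,\delta t$ is a constant cochain with coboundary $\chi$.

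### The Deligne class

**Definition and Proposition 4.1** The triple

$$\eta_i=da_i,\qquad\psi_{ij}=(\delta a)_{ij}-dg_{ij}\,g_{ij}^{-1},\qquad h_{ijk}=g_{ik}g_{jk}^{-1}g_{ij}^{-1}\tag{4.2}$$

is a Deligne cocycle. Its class $D_{\mathscr C}$ is

$$D_{\mathscr C}=\iota(\tau(w)).\tag{4.3}$$

*Proof* Under (3.2), the triple changes by exactly (4.1). For the representative of prop. 3.3, $\eta=\psi=0$ and $h$ is the inverse of the pulled back Tits cocycle. Now use (2.1). □

In particular, $D_{\mathscr C}=0$ whenever $w$ is trivial or $N$ splits. This contains theor. 6.4 of [4].

### Fine and almost fine structures

**Definition 4.2** $\mathscr C$ is *fine* if $\psi=0$ and $h=1$. It is *almost fine* if it is equivalent to a fine structure.

A fine structure is thus an $N$-bundle with connection lifting $w$. The forms $\eta_i$ glue to its curvature $f$, a closed $\mathfrak t_w$ valued 2-form. As in [4], the $G$-bundle obtained by gluing need not be $P$.

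**Theorem 4.3** A Cho structure with twist $w$ is almost fine if and only if $\kappa(w)=0$. In that case the fine structures, up to fine equivalence, form a torsor over $H^2(M,D(2)_w)$. Their curvatures are exactly the closed forms with

$$[f]\bmod\Lambda=\tau(w).\tag{4.4}$$

*Proof* The class of $h$ in $H^2(M;\underline T_w)\cong H^3(M;\Lambda_w)$ is $\kappa(w)$. It vanishes for a fine structure. Conversely, if it vanishes, choose $r$ so that $h'=1$. Then $\delta\psi'=0$, and a partition of unity gives an $s$ which removes $\psi'$.

Two fine structures differ by a pair $(s,r)$ with $\delta r=1$ and $\delta s+d\log r=0$. Such pairs, modulo fine equivalences, form $H^2(M,D(2)_w)$.

For a fine structure, $D_{\mathscr C}$ is represented by $(f,0,1)$. On a good cover write $f=d\beta_i$ and $\delta\beta=de$, so that the constants $\delta e$ represent $\pm[f]$. Subtracting (4.1) with $s=\beta$, $r=\exp(-e)$ leaves $(0,0,\exp\delta e)$. Then (4.3), (2.1) and the injectivity of $\iota$ give (4.4). Finally, the curvatures $ds$ of the pairs $(s,r)$ are all closed forms with class in the image of $H^2(M;\Lambda_w)$ [14]. So every solution of (4.4) occurs. □

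We call $w$ *obstructed* if $\kappa(w)\neq0$. Twists in dimension at most two are never obstructed.

### Examples

**Example 4.4** Let $G=\mathrm{SU}(2)$, $M=\mathbb{RP}^d$ with $d\ge2$, and let $w$ be the universal cover. For any connected $M$, the map $H^2(\pi_1M;T)\to H^2(M;T_w)$ is injective. So here $D_{\mathscr C}\neq0$.

For $d=2$ the structure is nevertheless almost fine, and the equivalence of almost fineness with $D_{\mathscr C}=0$ in prop. 5.10 of [4] does not survive twisting. For $d=3$, $H^2(M;\mathfrak t_w)=0$, so $w$ is obstructed.

## 5. A Wu formula for the Tits class

### The universal twisted class

Let $T^\vee=X\otimes\mathbb T$ and $\mathcal B=B(T^\vee\rtimes W)$. The fibration $\mathcal B\to BW$ has fiber $BT^\vee=K(X,2)$ and a canonical section. Hence, for any $W$-module $V$,

$$H^2(\mathcal B;V)=H^2(BW;V)\oplus\mathrm{Hom}_W(X,V).\tag{5.1}$$

**Definition 5.1** Let $c\in H^2(\mathcal B;X)$ be the class which vanishes on the section and is tautological on the fiber.

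Bundles with group $T^\vee\rtimes W$ lifting $w$ are classified by $H^2(M;X_w)$. So every pair $(w,x)$ with $x\in H^2(M;X_w)$ is pulled back from $(\mathcal B,c)$.

For the rest of this section $G$ is simple and simply laced. A bar denotes reduction from $X$ to $\Pi$, and $\mathfrak P_q$ is the Pontryagin square (app. A). Let $\tilde G$ be the universal cover of $G$, with torus $\tilde T=\mathfrak t/Q$ and normalizer $\tilde N$. The dual group $G^\vee=\tilde G/\Pi$ has maximal torus $\mathfrak t/X=T^\vee$.

Let $\nu\in H^4(BG^\vee;\mathbb R)$ and $\omega\in H^2(BG^\vee;\Pi)$ be the instanton class and the 't Hooft flux. They restrict on $BT^\vee$ to $\frac12c\cdot c$ and $\bar c$. As is standard, $\nu$ is integral on $B\tilde G$. The next statement is the known formula for fractional instanton numbers [15, 16].

**Proposition 5.2** $\nu=\mathfrak P_q(\omega)$ in $H^4(BG^\vee;\mathbb T)$.

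*Proof* The fiber of $\omega:BG^\vee\to K(\Pi,2)$ is the 3-connected space $B\tilde G$, on which $\nu$ vanishes mod $\mathbb Z$. So $\nu=\mathfrak P_{q'}(\omega)$ for some quadratic form $q'$. Evaluate on the map $\mathbb{CP}^2\to BT^\vee$ defined by $\lambda\in X$. This gives $q'(\bar\lambda)=\frac12\lambda\cdot\lambda$. □

### The formula

**Theorem 5.3** In $H^4(\mathcal B;\mathbb T)$,

$$\tfrac12\,c\cdot c+c\cdot\tau=\mathfrak P_q(\bar c).\tag{5.2}$$

Here $\frac12c\cdot c$ is formed with real coefficients and then reduced mod $\mathbb Z$, and $c\cdot\tau$ uses the pairing $X\times T\to\mathbb T$.

*Proof* Let $\Xi$ be the difference of the two sides. Put $\mathcal B_1=B(T^\vee\rtimes\tilde N)$. We show first that $\Xi$ vanishes on $\mathcal B_1$, and then that this suffices.

*Step 1.* Let $f\in H^2(B\tilde N;\mathfrak t)$ be the Chern–Weil class which is tautological on $B\tilde T$. Apply (4.4) to $\tilde G$, on manifolds approximating $B\tilde N$. It shows that $f\bmod Q$ is the Tits class of $\tilde G$. Hence

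$$f\bmod\Lambda=\tau.\tag{5.3}$$

Multiplication in $G^\vee$ defines a homomorphism

$$\mu:T^\vee\rtimes\tilde N\to G^\vee,\qquad(t,n)\mapsto t\,[n].$$

We claim that

$$\mu^*\nu=\tfrac12(c+f)\cdot(c+f),\qquad\mu^*\omega=\bar c.\tag{5.4}$$

The first equation is in real cohomology. It can therefore be checked on the identity component $T^\vee\times\tilde T$, where $\mu$ is addition. For the second, both sides agree on $BT^\vee$. Both vanish on $B\tilde N$, because $\tilde N\to G^\vee$ factors through $\tilde G$. The analogue of (5.1) for $\mathcal B_1\to B\tilde N$ shows that they are equal.

The class $\frac12f\cdot f$ is the pull back of $\nu$ from $B\tilde G$, so it is integral. Reduce the first equation of (5.4) mod $\mathbb Z$, and use prop. 5.2 and (5.3). The result is $\Xi=0$ on $\mathcal B_1$.

*Step 2.* Every term of (5.2) vanishes on the section $BW$. So $\Xi$ lies in the direct summand $H^4(\mathcal B,BW;\mathbb T)$. Likewise $H^4(\mathcal B_1,B\tilde N;\mathbb T)$ is a direct summand of $H^4(\mathcal B_1;\mathbb T)$.

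The map of pairs $(\mathcal B_1,B\tilde N)\to(\mathcal B,BW)$ is a fibration with fiber $B\tilde T$. Its spectral sequence has

$$E_2^{p,j}=H^p\big(\mathcal B,BW;H^j(B\tilde T;\mathbb T)\big).$$

This vanishes for odd $j$. It also vanishes for $p\le1$, since the pair $(\mathcal B,BW)$ is 1-connected. The differentials into $E^{4,0}$ start at $E^{2,1}$, $E^{1,2}$ and $E^{0,3}$, all of which are zero. So the pull back is injective in degree 4, and $\Xi=0$. □

## 6. The vanishing theorems

In this section $G$ is simple and simply laced. Multiplying (5.2) by the odd number $\ell$ of prop. 2.5 and using (2.1) gives

$$\int_Mx\cdot\tau(w)=\int_M\mathfrak P_{\ell q}(\bar x)-\frac\ell2\int_Mx\cdot x\quad\text{mod }\mathbb Z\tag{6.1}$$

for every closed oriented 4-manifold $M$ and every $x\in H^2(M;X_w)$.

### Dimension four

**Theorem 6.1** A twist $w$ on a closed oriented 4-manifold is unobstructed if and only if $\int_M\mathfrak P_q(\bar x)=0$ for every torsion class $x\in H^2(M;X_w)$.

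*Proof* For torsion $x$, (5.2) gives $\int x\cdot\tau(w)=\int\mathfrak P_q(\bar x)$. Apply Poincaré duality and prop. 2.3. □

**Theorem 6.2** Let $M$ be an orientable 4-manifold, compact or not. Assume that $G$ satisfies (E), or that $G$ satisfies (I) and $M$ is spin. Then every Cho structure on $M$, with any twist, is almost fine.

*Proof* First let $M$ be closed. Under (E), $\mathfrak P_{\ell q}=0$. Under (I), $\mathfrak P_{\ell q}(\bar x)=\frac12y_0(\bar x)^2$, whose integral vanishes on a spin manifold by Wu's formula. In both cases (6.1) becomes

$$\langle\tau(w),z\rangle=-\tfrac\ell2\,z\cdot z\quad\text{mod }\mathbb Z,\qquad z\in H_2(M;X_w),\tag{6.2}$$

where $z\cdot z$ is the intersection number.

Eq. (6.2) also holds for non compact $M$. Indeed, $z$ is carried by a compact codimension zero submanifold $K$. The double of $K$ is closed and oriented, and it is spin if $M$ is. It retracts onto $K$, so $w$ extends to it, and the closed case applies.

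By (6.2), $\tau(w)$ kills the radical $\mathcal R$ of the intersection form. This form takes values in $|\Pi|^{-1}\mathbb Z$. Therefore $H_2(M;X_w)/\mathcal R$ is a countable subgroup of a countable product of copies of $\mathbb Z$. By Specker's theorem [17] such a group is free. Hence $\tau(w)$ lifts to $\mathbb R$, and prop. 2.3 applies. □

The non compact case includes the usual physical setting, a space-time with monopole loops removed.

### Dimension three

**Theorem 6.3** If $G$ satisfies (B), then $D_{\mathscr C}=0$ for every Cho structure on every orientable 3-manifold $Y$. Equivalently, for connected $Y$, every homomorphism $\pi_1Y\to W$ lifts to $N$.

*Proof* We must show that $\langle\tau(w),z\rangle=0$ for all $z\in H_2(Y;X_w)$. By doubling as above, we may assume that $Y$ is closed.

Let $\xi\in H^1(Y;X_w)$ be dual to $z$, and let $\theta$ generate $H^1(S^1;\mathbb Z)$. Apply (6.1) to $M=Y\times S^1$ and $x=\xi\times\theta$. The left side is $\pm\langle\tau(w),z\rangle$. On the right, $\mathfrak P_{\ell q}(\bar x)=B(\bar x\cup\bar x)$ by prop. 2.5, so both terms contain $\theta^2=0$.

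The last statement follows from the injectivity of $H^2(\pi_1Y;T)\to H^2(Y;T_w)$. □

### Examples

**Example 6.4** Taking $Y$ to be a lens space shows that, under (B), every element of $W$ has a lift of the same order. This gives the compact analogue of the result of [10] without computation.

**Example 6.5** Let $G=E_8$. Let $M$ be a closed oriented 4-manifold with $\pi_1M=W$, and let $w$ be its universal cover. Then $D_{\mathscr C}\ne0$ by theor. 2.2, but $\mathscr C$ is almost fine by theor. 6.2.

## 7. Obstructed twists and the classification theorem

We now show that the hypotheses of sect. 6 cannot be weakened.

### Obstructions on lens spaces

**Proposition 7.1** Let $G$ be simple, with $N$ not split. Suppose that $G$ is not simply laced, or that it violates (B). Then some lens space $L$ carries an obstructed twist, and so does the spin 4-manifold $L\times S^1$.

*Proof* Suppose that $u\in W$ has order $d$ and has no lift of order $d$. On $L=S^3/\mathbb Z_d$ take the twist with holonomy $u$. As in ex. 4.4, $\tau(w)\neq0$ and $H^2(L;\mathfrak t_w)=0$. So $w$ is obstructed, and remains so on $L\times S^1$.

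It remains to find $u$. If $u$ fixes no non zero vector of $\mathfrak t$, all its lifts are conjugate under $T$, and it is enough to test one lift $g$. By theor. 2.2 and ex. 2.6, the following cases are exhaustive. These elements are also used in [9].

(a) *$\mathrm{SU}(km)/\mathbb Z_k$ with $k$ odd and $m$ even.* Take a cycle of length $km$. It is lifted by the cyclic shift matrix with one entry changed to $-1$. Then $g^{km}=-1\notin\mathbb Z_k$.

(b) *Simply connected $E_7$, and $\mathrm{Spin}(2r)$, $\mathrm{Ss}(2r)$ with $r\equiv2$ mod 4.* Take $u=-1$. Then $g^2=\exp\rho^\vee$, where $\rho^\vee$ is half the sum of the positive coroots ([9], sect. 3). For $E_7$, $\rho^\vee\notin Q=\Lambda$. For $D_r$, $\rho^\vee=(r-1,\dots,1,0)$ has odd coordinate sum. It lies in the vector class, which is not in $\Lambda$.

(c) *$\mathrm{Spin}(2r+1)$ with $r\ge2$, $\mathrm{Spin}(2r)$ with $r$ odd, and $F_4$.* Take the element of order 4 given by

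$$u:(e_1,e_2,e_3,\dots,e_r)\mapsto(e_2,-e_1,-e_3,\dots,-e_r).\tag{7.1}$$

In the orthogonal group it is lifted by $(z_1,z_2,z_3,\dots)\mapsto(\bar z_2,z_1,\bar z_3,\dots)$, completed by a sign on the last real coordinate in odd dimension. This map has eigenvalues $i$ and $-i$ once each, and otherwise $\pm1$. So its lift to the spin group has $g^4=-1$. For $F_4$, use the maximal rank subgroup $\mathrm{Spin}(9)$.

(d) *$\mathrm{Sp}(r)$ with $r\ge2$, and $\mathrm{Sp}(r)/\mathbb Z_2$ with $r\ge3$.* Lift (7.1) by the quaternionic matrix $\left(\begin{smallmatrix}0&j\\1&0\end{smallmatrix}\right)\oplus j\oplus\dots\oplus j$. Then $g^4=\mathrm{diag}(-1,-1,1,\dots,1)$, which is non trivial in $G$. □

### Obstructions on 4-manifolds

Let $\epsilon$ be the projection of $W\times\{\pm1\}$ on its second factor. Let $\mathcal B_-$ be the analogue of $\mathcal B$ for this group acting on $X^\epsilon=X\otimes\epsilon$. It carries a class $c\in H^2(\mathcal B_-;X^\epsilon)$.

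**Proposition 7.2** If $\tau\ne0$, then $c\cdot\tau$ has order exactly two, both in $H^4(\mathcal B;\mathbb T)$ and in $H^4(\mathcal B_-;\mathbb T^\epsilon)$.

*Proof* Use the Serre spectral sequence over $BW$. By multiplicativity, $c\cdot\tau$ has leading term $\tau$ in

$$E_2^{2,2}=H^2(W;\mathrm{Hom}(X,\mathbb T))=H^2(W;T).$$

The only differential into this position starts at $E_2^{0,3}=0$. So $c\cdot\tau\neq0$, and its order is two by (2.1). The same argument applies to $\mathcal B_-$, since $\tau$ remains non zero on $W\times\{\pm1\}$. □

**Proposition 7.3** Let $G$ be simple and simply laced, of rank at least two, with $N$ not split. If no closed oriented 4-manifold carries an obstructed twist, then (E) holds. If no closed spin 4-manifold does, then (I) holds.

*Proof* Regard $c\cdot\tau$ as a character of the finitely generated group $H_4(\mathcal B;\mathbb Z)$. In the oriented case, props. A.1 and 2.3 show that it kills the torsion subgroup. In the spin case, they show that it kills the torsion classes annihilated by all the characters $\frac12y^2$, $y\in H^2(\mathcal B;\mathbb Z_2)$.

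These characters form a group, because squaring is additive mod 2. So on the torsion subgroup $c\cdot\tau$ agrees with one of them, and the difference lifts to $H^4(\mathcal B;\mathbb R)=\mathbb R\,c\cdot c$. Thus

$$c\cdot\tau=\tfrac r2\,c\cdot c+\tfrac12y^2\tag{7.2}$$

for some $r\in\mathbb R$, with $y=0$ in the oriented case.

By (5.1), $y=y_0(c)+y_1$ with $y_0\in\mathrm{Hom}_W(X,\mathbb Z_2)$ and $y_1\in H^2(BW;\mathbb Z_2)$. Restricting (7.2) to the section gives $\frac12y_1^2=0$, so we may drop $y_1$. Evaluating (7.2) on the maps $\mathbb{CP}^2\to BT^\vee$ gives

$$\tfrac r2\,\lambda\cdot\lambda+\tfrac12y_0(\lambda)\in\mathbb Z\qquad\text{for all }\lambda\in X.\tag{7.3}$$

All roots are conjugate, and some root is the sum of two others. So $y_0$ vanishes on roots. Taking $\lambda$ to be a root in (7.3) gives $r\in\mathbb Z$. Then (7.3) says that $rq=\frac12y_0$ on $\Pi$.

Multiplying (5.2) by $r$ now gives

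$$\tfrac r2\,c\cdot c+r\,c\cdot\tau=\tfrac12y^2.$$

Together with (7.2), this yields $(r+1)\,c\cdot\tau=0$. By prop. 7.2, $r$ is odd.

In the oriented case $rq=0$, which implies (E). In the spin case $rq$ is additive, so $rb=0$, which implies (I). □

**Proposition 7.4** Let $G$ be any compact connected group with $N$ not split. Obstructed twists exist on some closed 4-manifold, and on closed orientable manifolds of every dimension at least five.

*Proof* The element $-1$ of $\{\pm1\}$ acts as $-1$ on $H_4(BT^\vee;\mathbb Q)\otimes\epsilon$. Hence $H_4(\mathcal B_-;\mathbb Z^\epsilon)$ is finite.

By props. 7.2 and A.1, there are a closed 4-manifold $M$ with orientation character $\epsilon$, a twist $w$, and a torsion class $x\in H^2(M;X_w^\epsilon)$ with $\int x\cdot\tau(w)\neq0$. The Poincaré dual of $x$ is a torsion element of $H_2(M;X_w)$ not killed by $\tau(w)$. So $w$ is obstructed.

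The circle bundle of $\det TM\oplus\mathbb R$ is a closed orientable 5-manifold. It has a section, so the pull back of $w$ is still obstructed. Products with circles give the higher dimensions. □

### The classification theorem

**Theorem 7.5** Let $G$ be a compact connected simple Lie group. In the table below, "yes" means that every Cho structure, with any twist, on every manifold of the given class is almost fine. "No" means that this fails on a closed manifold of that class. Here $j\ge1$, and $v$ is the 2-adic valuation.

| $G$ | orientable, dim 3 | spin, dim 4 | orientable, dim 4 | all, dim 4; or orientable, any dim $\ge5$ |
|---|---|---|---|---|
| the groups of theor. 2.2 | yes | yes | yes | yes |
| $E_6$, $E_6/\mathbb Z_3$, $E_7/\mathbb Z_2$, $E_8$, $\mathrm{Ss}(16j)$; $\mathrm{SU}(km)/\mathbb Z_k$ with $v(k)>v(m)\ge1$ | yes | yes | yes | no |
| $\mathrm{Ss}(16j+8)$; $\mathrm{SU}(km)/\mathbb Z_k$ with $v(k)=v(m)\ge1$, $(k,m)\ne(2,2)$ | yes | yes | no | no |
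| $\mathrm{Spin}(8j)$; $\mathrm{SU}(km)/\mathbb Z_k$ with $1\le v(k)<v(m)$ | yes | no | no | no |
| all other simple groups | no | no | no | no |

*Proof* The first row follows from $\tau=0$. In all other rows $N$ does not split.

By ex. 2.6, the second, third and fourth rows list the simply laced groups which satisfy, respectively, (E); (I) but not (E); and (B) but not (I). The entries "yes" in these rows are theors. 6.2 and 6.3. The entries "no" are props. 7.3 and 7.4. The last row is prop. 7.1, together with products with circles. □

**Remark 7.6** For the third and fourth rows, no test on cyclic subgroups of $W$ can detect the obstruction, by ex. 6.4. The counterexamples there come from a bordism argument and are not explicit. The theorem does not treat non orientable 3-manifolds.

## 8. Monopole and instanton charge

### Charge quantization

For a fine structure, define the *monopole charge* through $z\in H_2(M;X_w)$ by $m(z)=\int_zf$. By (4.4),

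$$m(z)=\langle\tau(w),z\rangle\quad\text{mod }\mathbb Z.\tag{8.1}$$

So $D_{\mathscr C}\neq0$ forces half integral charges. The half integers of [4] come from measuring $\mathrm{SO}(3)$ fluxes in $\mathrm{SU}(2)$ units. Those of (8.1) occur in the units of $G$ itself, and resemble the Freed–Witten shift [18].

**Proposition 8.1** Let $G=E_8$ and let $M$ be a closed oriented 4-manifold. The doubled fluxes $2[f]$ of the fine structures with twist $w$ are exactly the characteristic vectors of the unimodular lattice $H^2(M;\Lambda_w)/\mathrm{Tor}$.

*Proof* Here $X=\Lambda$ and $\Pi=0$. By (5.2), condition (4.4) reads $2[f]\cdot x=x\cdot x$ mod 2 for all $x$ in the lattice. □

This allows an independent check of (5.2). The lattice has signature $8\,\mathrm{sign}(M)$, by the signature theorem with flat coefficients. The square of a characteristic vector is congruent to the signature mod 8. Hence the instanton charge $\frac12\int f\cdot f$ is an integer, as it must be for an $E_8$ bundle.

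### Forced monopoles

**Proposition 8.2** Let $w$ be a twist on a closed oriented 4-manifold $M$. Suppose that a fine structure with twist $w$ is given on the complement of a link $\mathcal L$. Weight each component of $\mathcal L$ by the flux through a small linking sphere. The resulting class in $H_1(M;\Lambda_w)$ is Poincaré dual to $\kappa(w)$.

*Proof* By (4.4), a cocycle representing $[f]$ on the complement of a tubular neighborhood of $\mathcal L$ extends to a $\mathfrak t_w$ valued cochain on $M$ whose reduction mod $\Lambda$ is a cocycle representing $\tau(w)$. Its coboundary represents $\kappa(w)$ and is supported in the neighborhood. On a normal 3-ball this coboundary equals the flux through the boundary sphere. The Thom isomorphism gives the claim, and the sign is immaterial because $2\kappa(w)=0$. □

In an obstructed sector, therefore, monopole loops are unavoidable and their homology class is fixed by the twist.

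**Example 8.3** View $\mathbb{RP}^3$ as a ball with antipodal boundary points identified. The $\mathrm{SU}(2)$ hedgehog $\pm x/|x|$ has the twist of ex. 4.4 and a single monopole at the center. On $\mathbb{RP}^3\times S^1$, every fine structure with this twist has monopole loops of non zero total class.

## A. Pontryagin squares and bordism

For a finite Abelian group $\Pi$, Eilenberg and MacLane [19] identify $H^4(K(\Pi,2);\mathbb T)$ with the group of quadratic forms $q:\Pi\to\mathbb T$. The operation $\mathfrak P_q$ is characterized by

$$\int_{\mathbb{CP}^2}\mathfrak P_q(a\otimes h)=q(a),$$

where $h$ generates $H^2(\mathbb{CP}^2;\mathbb Z)$. It follows that $\mathfrak P_q$ is additive in $q$. It also follows that $\mathfrak P_q(y)=B(y\cup y)$ whenever $q(a)=B(a,a)$ with $B$ bilinear.

**Proposition A.1** Let a finite group $\Gamma$ act on a lattice $L$, and let $\epsilon:\Gamma\to\{\pm1\}$ be a character. Put $\mathcal K=B((L\otimes\mathbb T)\rtimes\Gamma)$, with its class $c\in H^2(\mathcal K;L)$.

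Every torsion class $z\in H_4(\mathcal K;\mathbb Z^\epsilon)$ is represented by a closed 4-manifold $M\to\mathcal K$ with orientation character $\epsilon$, on which $c$ is torsion. If $\epsilon=1$ and $\langle y^2,z\rangle=0$ for all $y\in H^2(\mathcal K;\mathbb Z_2)$, then $M$ can be chosen spin.

*Proof* Let $\mathcal K'$ be the classifying space of the discrete group $(L\otimes\mathbb Q/\mathbb Z)\rtimes\Gamma$. The fiber of $\mathcal K'\to\mathcal K$ is $K(L\otimes\mathbb Q,1)$, which is acyclic for torsion coefficients. So this map is an isomorphism on homology with coefficients $(\mathbb Q/\mathbb Z)^\epsilon$ and on cohomology mod 2. Being torsion, $z$ is the Bockstein image of a class in $H_5(\mathcal K;(\mathbb Q/\mathbb Z)^\epsilon)$. It therefore lifts to a class $z'\in H_4(\mathcal K';\mathbb Z^\epsilon)$.

The oriented bordism groups vanish in degrees 1, 2 and 3. By the twisted Atiyah–Hirzebruch spectral sequence, $z'$ is represented by a closed manifold $M\to\mathcal K'$ with orientation character $\epsilon$. The group $\pi_1\mathcal K'$ is locally finite, so the fundamental group of each component of $M$ has finite image. Hence $c$ is torsion on $M$.

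For spin bordism, the coefficients in degrees $0,\dots,3$ are $\mathbb Z,\mathbb Z_2,\mathbb Z_2,0$. The differentials $d_2$ leaving the bottom two rows are dual to $Sq^2$, preceded in the bottom row by reduction mod 2 [20]. The hypothesis on $z$ thus says that $d_2z'=0$.

Since $Sq^2$ vanishes in degree 1, $d_3z'$ lies in $H_1(\mathcal K';\mathbb Z_2)$. A non zero element of this group is detected by a map to $B\mathbb Z_2$. But $H_4(B\mathbb Z_2;\mathbb Z)=0$, so $d_3z'=0$ by naturality. There are no further differentials, and $z'$ is represented by a spin manifold. □
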